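\documentclass[runningheads,letterpaper,10pt]{llncs}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage{booktabs}
\usepackage{hyperref}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\algrule}[1]{\par\smallskip\noindent\textbf{Rule #1} }

\begin{document}

\title{A simple way to enumerate hypergraph transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A set of vertices meeting all hyperedges of a hypergraph is called a transversal.
Cochefert, Couturier, Gaspers and Kratsch proved that the minimal transversals of an $n$-vertex hypergraph of rank $3$ can be enumerated in time $O(1.6755^n)$.
We give a self-contained proof that consists of two short lemmas.
It shows that Berge's classical algorithm, run depth-first, takes time $O^*((5/3)^n)$, and time $O^*((2-1/k)^n)$ for any fixed rank $k$.
The algorithm is deterministic and uses polynomial space.
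The counting argument of monotone local search is used in the analysis only, so no derandomization is needed.
A separate short argument lowers the bound for rank $3$ to $O^*(1.65^n)$.
\end{abstract}

\section{Introduction}\label{s:intro}

Let $H=(V,E)$ be a \emph{hypergraph}, that is, a finite set $V$ of $n$ vertices with a family $E$ of subsets of $V$, its \emph{hyperedges}.
A \emph{transversal}, or \emph{hitting set}, is a set of vertices that meets every hyperedge. It is \emph{minimal} if none of its proper subsets is a transversal.
The size of a largest hyperedge is the \emph{rank} of $H$.
Listing all minimal transversals is a basic task in logic, databases and artificial intelligence~\cite{EG95}.
We study its worst-case running time, as a function of $n$, when the rank is fixed.

{\bf Prior to our work.}
The main theorem of Cochefert, Couturier, Gaspers and Kratsch~\cite{CCGK} states that time $O(1.6755^n)$ suffices for rank $3$.
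Their proof uses fourteen rules and a Measure and Conquer analysis with numerically optimized weights.
For the number of minimal transversals, Lonc and Truszczy\'nski~\cite{LT} had earlier obtained an upper bound of about $1.6702^n$.

The simplest proof of the theorem that we know of is the \emph{monotone local search} of Fomin, Gaspers, Lokshtanov and Saurabh~\cite{FGLS}.
It samples part of a solution at random and completes it by branching.
For rank $k$, this shows that there are $O^*((2-1/k)^n)$ minimal transversals.
To obtain a deterministic algorithm, Fomin et al.\ replace the sampling by pseudo-random objects called set-inclusion families.
Constructing these is the most technical part of their proof, and it costs a factor $2^{o(n)}$.
Repeated solutions are then removed by storing the output.
Gaspers and Lee~\cite{GL} combined an extension of this method with the rules of~\cite{CCGK} to reach $O(1.6627^n)$ for rank $3$. See~\cite{G26} for a recent extension of the method.

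{\bf Our techniques and results.}
We observe that the random process does not have to be simulated at all.
Berge's algorithm~\cite{Berge} inserts the hyperedges one at a time and generates the minimal transversals of each intermediate hypergraph.
There are only polynomially many intermediate hypergraphs, each with $n$ vertices and rank at most $k$.
Hence \emph{any} upper bound on the number of minimal transversals of such hypergraphs, however it is proved, bounds the running time up to a polynomial factor.

Section~\ref{s:rank3} contains the entire proof for rank $3$ and relies on no outside result.
Its two ingredients have known sources.
Lemma~\ref{lem:count} is the counting argument of~\cite{FGLS}. We sample the vertices independently instead of fixing the sample size, which reduces the calculation to the binomial theorem.
Lemma~\ref{lem:tree} describes a depth-first form of Berge's algorithm. Such forms are due to Kavvadias and Stavropoulos~\cite{KS} and to Murakami and Uno~\cite{MU}.
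Our contribution is to combine the two, which we have not found in the literature.
This removes the set-inclusion families, the factor $2^{o(n)}$ and the stored output from the proof in~\cite{FGLS}.

Section~\ref{s:rankk} treats all larger ranks by changing one constant (see Table~\ref{tab:bounds}).
Section~\ref{s:sharper}, which is not needed for the main theorem, improves the base for rank $3$ to $1.65$.

\begin{table}[tb]
\begin{center}
\begin{tabular}{c@{\qquad}c@{\qquad}c@{\qquad}c}
\toprule
Rank & Lower bound~\cite{CCGK} & Time in~\cite{CCGK} & Theorems~\ref{thm:r3} and~\ref{thm:rk}\\
\midrule
3 & $\Omega(1.5848^n)$ & $O(1.6755^n)$ & $O(1.6667^n)$\\
4 & $\Omega(1.6618^n)$ & $O(1.8863^n)$ & $O(1.7501^n)$\\
5 & $\Omega(1.7114^n)$ & $O(1.9538^n)$ & $O(1.8001^n)$\\
6 & $\Omega(1.7467^n)$ & $O(1.9779^n)$ & $O(1.8334^n)$\\
\bottomrule
\end{tabular}
\end{center}
\caption{\label{tab:bounds}Worst-case time to list all minimal transversals. The bases in the last column are those of~\cite{FGLS}; here they are attained by Berge's algorithm.}
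\end{table}

{\bf Other related work.}
The problem is more often analyzed in terms of the output size.
In that setting it can be solved in quasi-polynomial time~\cite{FK}, and in polynomial time for fixed rank~\cite{EG95}.
Berge's algorithm is not output-polynomial, because the intermediate families can be much larger than the final one~\cite{Takata}.
Boros, Elbassioni and Makino~\cite{BEM} obtained output-sensitive bounds for it by controlling these families through the order of the hyperedges.
For our purpose any order will do.

\section{Preliminaries}\label{s:prelim}

We write $\Tr(H)$ for the set of minimal transversals of $H$.
A set \emph{hits} a hyperedge if it intersects it, and \emph{misses} it otherwise.
We fix an arbitrary order $e_1,\dots,e_m$ of the hyperedges and put $H_i=(V,\{e_1,\dots,e_i\})$ for $0\le i\le m$.
If the rank is at most a constant $k$, then $m=O(n^k)$.
The notation $O^*$ hides factors polynomial in $n$.
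Membership in $\Tr(H_i)$ can be tested in polynomial time: check that the given set is a transversal, and that removing any one of its vertices leaves a set that is not.

\section{Hypergraphs of rank 3}\label{s:rank3}

\subsection{Counting}

\begin{lemma}\label{lem:count}
An $n$-vertex hypergraph $H$ of rank at most $3$ has at most $(5/3)^n$ minimal transversals.
\end{lemma}
\begin{proof}
We may assume that no hyperedge is empty, as otherwise there is no transversal.
Build a random set $S$ in two phases.
First, put each vertex into $S$ independently with probability $2/5$.
Then, as long as $S$ misses a hyperedge, add to $S$ a uniformly random vertex of the first missed hyperedge.

Fix $T\in\Tr(H)$, and suppose that the first phase produces a set $R\subseteq T$.
While $S\subsetneq T$, the set $S$ misses a hyperedge, because $T$ is minimal.
Every missed hyperedge contains a vertex of $T\setminus S$, so the next step adds such a vertex with probability at least $1/3$.
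When $S=T$, the process stops.
Summing over $R$, we find that the process ends with $T$ with probability at least
\[
\sum_{R\subseteq T}\Big(\frac25\Big)^{|R|}\Big(\frac35\Big)^{n-|R|}\Big(\frac13\Big)^{|T|-|R|}
=\Big(\frac35\Big)^{n-|T|}\Big(\frac25+\frac15\Big)^{|T|}
=\Big(\frac35\Big)^{n}.
\]
These events are disjoint for distinct $T$, so $|\Tr(H)|\cdot(3/5)^n\le1$.
\qed
\end{proof}

\subsection{Algorithm}

A recursive call is a pair $(i,S)$ with $0\le i\le m$ and $S\subseteq V$.
The algorithm starts with $(0,\emptyset)$, and each call executes the first rule that applies.

\algrule{0} $i=m$. Output $S$.

\algrule{1} $S$ hits $e_{i+1}$. Call $(i+1,S)$.

\algrule{2} $S$ misses $e_{i+1}$. For each $v\in e_{i+1}$ such that $S\cup\{v\}\in\Tr(H_{i+1})$, call $(i+1,S\cup\{v\})$.

\begin{lemma}\label{lem:tree}
For every hypergraph $H$ and every $0\le i\le m$, the call $(i,S)$ is made exactly once if $S\in\Tr(H_i)$, and never otherwise.
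\end{lemma}
\begin{proof}
This holds for $i=0$, since $\Tr(H_0)=\{\emptyset\}$.
Assume it for some $i<m$, and let $e=e_{i+1}$.

Every call $(i+1,T)$ satisfies $T\in\Tr(H_{i+1})$.
Rule~2 tests this.
In Rule~1, $T$ is a transversal of $H_{i+1}$, and no proper subset of $T$ is a transversal even of $H_i$.

Conversely, let $T\in\Tr(H_{i+1})$. Then $T$ contains some $S\in\Tr(H_i)$.
If $S$ hits $e$, then $T=S$ by the minimality of $T$.
Otherwise, take $v\in T\cap e$; then $T=S\cup\{v\}$ for the same reason.
In both cases $(i,S)$ calls $(i+1,T)$, and does so once.
The only possible callers are $(i,T)$, by Rule~1, and $(i,T\setminus e)$, by Rule~2.
Since $T\setminus e\subsetneq T$, at most one of these two sets lies in $\Tr(H_i)$. So the caller is unique.
\qed
\end{proof}

\begin{theorem}\label{thm:r3}
Given an $n$-vertex hypergraph of rank at most $3$, Rules 0--2 output each minimal transversal exactly once, and nothing else.
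They use polynomial space and time $O^*((5/3)^n)$, which is $O(1.6755^n)$.
\end{theorem}
\begin{proof}
Correctness is the case $i=m$ of Lemma~\ref{lem:tree}.
Each $H_i$ has $n$ vertices and rank at most $3$, so by Lemmas~\ref{lem:tree} and~\ref{lem:count} the number of calls is
\[
\sum_{i=0}^m|\Tr(H_i)|\le(m+1)\,(5/3)^n .
\]
Apart from its recursive calls, each call takes polynomial time.
The recursion depth is at most $m=O(n^3)$, so the space is polynomial.
Finally, $5/3<1.6755$, which absorbs the polynomial factor.
\qed
\end{proof}

\section{Hypergraphs of rank at least 4}\label{s:rankk}

Let $M_k(n)$ be the largest value of $|\Tr(H)|$ over all $n$-vertex hypergraphs $H$ of rank at most $k$.

\begin{theorem}\label{thm:rk}
For every fixed $k\ge2$, Rules 0--2 enumerate the minimal transversals of an $n$-vertex hypergraph of rank at most $k$ in polynomial space and time $O^*(M_k(n))$. Moreover, $M_k(n)\le(2-1/k)^n$.
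\end{theorem}
\begin{proof}
By Lemma~\ref{lem:tree} there are at most $(m+1)M_k(n)$ calls, and $m=O(n^k)$.
To bound $M_k(n)$, let $p=k/(2k-1)$, and replace $2/5$, $3/5$ and $1/3$ in the proof of Lemma~\ref{lem:count} by $1-p$, $p$ and $1/k$.
Each minimal transversal $T$ is then produced with probability at least $p^{n-|T|}(1-p+p/k)^{|T|}=p^n$.
\qed
\end{proof}

Any algorithm that lists the solutions one by one needs $M_k(n)$ steps on some input.
Thus the worst-case running time of Rules 0--2 is optimal up to a polynomial factor, whatever the true value of $M_k(n)$ is.

\section{A sharper bound for rank 3}\label{s:sharper}

By Theorem~\ref{thm:rk}, better running times now require only better counting.
The following example uses the two-parameter form of monotone local search from~\cite{GL}, together with the standard device of branching on a vertex that lies in two hyperedges (see, e.g.,~\cite{NR}).

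\begin{theorem}\label{thm:sharper}
We have $M_3(n)\le1.65^n$. Hence Rules 0--2 run in time $O^*(1.65^n)$ on hypergraphs of rank at most $3$.
\end{theorem}
\begin{proof}
For disjoint $R,D\subseteq V$, let $H_{R,D}$ have vertex set $V\setminus(R\cup D)$ and the hyperedges $e\setminus D$ for all $e\in E$ missed by $R$.
If $T\in\Tr(H)$ contains $R$ and avoids $D$, then $T\setminus R\in\Tr(H_{R,D})$.
Put $y=0.48$, $a=1.13$ and $w(H)=\sum_{T\in\Tr(H)}y^{|T|}$.
We claim that $w(H)\le a^n$ whenever $H$ has rank at most $3$.
Given the claim, the binomial theorem yields
\begin{align*}
|\Tr(H)|&=\sum_{T\in\Tr(H)}\,\sum_{R\subseteq T}(1-y)^{|R|}y^{|T\setminus R|}\\
&\le\sum_{R\subseteq V}(1-y)^{|R|}\,w(H_{R,\emptyset})\le(1-y+a)^n=1.65^n .
\end{align*}

We prove the claim by induction on $n$.
Deleting a hyperedge that contains another one does not change $\Tr(H)$, so assume that there is none.
If the hyperedges are pairwise disjoint, which includes the case $n=0$, then $w(H)=\prod_{e\in E}|e|y\le a^n$, since $2y<1$ and $3y<a^3$.

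Otherwise, some vertex $v$ lies in two hyperedges $e$ and $e'$.
Let $s=y/a<0.425$ and $d=1/a<0.885$.
By induction, the minimal transversals that contain a given set $R\ne\emptyset$ and avoid a given set $D$ contribute at most $s^{|R|}d^{|D|}a^n$ to $w(H)$.
Those containing $v$ therefore contribute at most $sa^n$.
The others hit both $f=e\setminus\{v\}$ and $f'=e'\setminus\{v\}$, which are incomparable sets of size at most $2$.

If $f$ and $f'$ are disjoint, order each of them, and classify $T$ by its first vertex in $f$ and its first vertex in $f'$. This gives
\[
w(H)/a^n\le s+d\,(s+ds)^2<0.994 .
\]
If not, then $f=\{u,x\}$ and $f'=\{u,x'\}$ with $x\ne x'$.
A transversal avoiding $v$ either contains $u$, or avoids $u$ and contains both $x$ and $x'$. This gives
\[
w(H)/a^n\le s+ds+d^2s^2<0.943 .
\]
In both cases $w(H)\le a^n$.
\qed
\end{proof}

\end{document}
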